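\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bm{\boldsymbol{m}}
\def\bM{\boldsymbol{M}}
\def\be{\boldsymbol{e}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Pinch-off for the LLG equation in 3D]{Pinch-off of skyrmion strings: Type II blow-up for the LLG equation in 3D with natural boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that thin axially symmetric skyrmion strings pinch off in finite time under the three-dimensional Landau-Lifshitz-Gilbert equation, for every positive damping. The singularity is a single point of Type~II, located near the first zero of a solution of a linear heat equation. It is stable under perturbations that keep the symmetry, and we determine its asymptotic shape.
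\end{abstract}

\maketitle

\section{Introduction}
The Landau-Lifshitz-Gilbert (LLG) equation governs the magnetization of a ferromagnet. Among its three-dimensional patterns are skyrmion strings, that is, tubes in each cross-section of which the magnetization covers the unit sphere once. In the physical literature such a string is understood to break at a point, where a pair of singularities (Bloch points) is born; see, e.g.,~\cite{Milde}.

Weak solutions exist for all times~\cite{AS}, and in 3D they can be chosen partially regular~\cite{Mel05}. Regular solutions exist for short times~\cite{CF}, and for long times if the initial state is nearly constant. For the latter, see~\cite{Mel12} on $\R^3$, and Feischl and Tran~\cite{FT} for arbitrarily high regularity on bounded domains with natural boundary conditions.

This paper asks how regularity is lost for other data. In 2D much is known. Bubbles of degree one can collapse under the harmonic map heat flow~\cite{CDY,RS,DPW} and under the LLG equation~\cite{XZ,WZZ}. According to the formal and numerical study~\cite{BW}, however, this collapse has codimension one even among equivariant solutions, since a bubble can avoid it by rotating. In 3D, Ding and Wang~\cite{DW} proved that suitable smooth LLG solutions cannot exist forever. Their argument is indirect and does not describe the singularity. For the harmonic map heat flow into $S^2$, Grotowski~\cite{Gro} used barriers to obtain blow-up on an axis of symmetry, without information on the singular set or the rate. Planar bubbles collapsing simultaneously along a circle were constructed in~\cite{DPPW}.

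We describe a different, genuinely three-dimensional singularity. The radius and the phase of a thin string combine to a complex function $\Lambda(z,t)$, which nearly solves a linear heat equation. A complex function of two variables has isolated zeros that cannot be perturbed away. We prove that a transversal first zero of the linear solution produces a point singularity of the LLG equation. It forms faster than the self-similar rate, and no topological obstruction is needed: the initial data may omit an open subset of the sphere. We know of no earlier rigorous description of this singularity, even for the harmonic map heat flow.

The difficulty is that the linear approximation fails exactly at the zeros of $\Lambda$. A smooth solution might conceivably stall there and develop a corner. Neither a maximum principle nor Struwe's monotonicity formula is available to exclude this. We use instead a \emph{complex bilinear} version of the momentum balance (Lemma~\ref{lem:kink}), and show that the string stays close to a double cone at all small scales. The surrounding strategy is borrowed. The complex scale parameter is familiar from planar problems~\cite{GNT,DPW}, improvement of flatness goes back to De Giorgi and Allard~\cite{All}, and we follow a neutral mode by a Gaussian projection as in~\cite{FK}.

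The question also matters for numerical analysis, where a~priori error estimates such as those in~\cite{AFKL} assume a smooth solution. Corollary~\ref{cor} shows that this assumption can fail after a nearly uniform state has been switched by one pulse of a spatially uniform field.

\section{The Landau-Lifshitz-Gilbert equation}
We use cylindrical coordinates $x=(re^{i\theta},z)$. Let $D\subset\R^3$ be a bounded smooth domain which is invariant under rotations about the $z$-axis and satisfies
\[
D\cap\{r<r_0\}=\{r<r_0,\ 0<z<\pi\}
\]
for some $r_0>0$. A cylinder with rounded edges is an example, and the height $\pi$ is a normalization. We consider maps $\bm$ with $|\bm|=1$ that solve
\begin{equation}\label{eq:llg}
\alpha\bm_t+\beta\,\bm\times\bm_t=\Delta\bm+|\nabla\bm|^2\bm\ \text{ in }D,\qquad
\partial_n\bm=0\ \text{ on }\partial D,\qquad \bm(0)=\bm^0 .
\end{equation}
Here $\alpha>0$, $\beta\in\R$ and $\alpha^2+\beta^2=1$. Up to the unit of time, $\beta>0$ gives the equation of~\cite{FT} with arbitrary damping, and $\beta=0$ gives the harmonic map heat flow. We put
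\[
\kappa:=\alpha+i\beta,\qquad P:=\kappa\partial_t-\partial_z^2 .
\]
Smooth data with $\partial_n\bm^0=0$ have a unique maximal solution on an interval $[0,T)$, which is smooth for $t>0$. Local bounds for $\nabla\bm$ imply local bounds for all derivatives, and $T<\infty$ only if $\nabla\bm$ is unbounded. This is standard parabolic theory; cf.~\cite{Am,CF}.

For a complex function $\vp(r,z)$, we define the equivariant map
\[
\bM[\vp]:=\frac{\big(2r\vp e^{i\theta},\ r^2-|\vp|^2\big)}{r^2+|\vp|^2}\in\C\times\R=\R^3 .
\]
If $\vp\ne0$ is constant, this is a straight skyrmion string of radius $|\vp|$. The stereographic coordinate of $\bM[\vp]$ is $W=e^{i\theta}\vp/r$, in which~\eqref{eq:llg} reads
\[
\kappa W_t=\Delta W-\frac{2\overline W\,\nabla W\cdot\nabla W}{1+|W|^2}.
\]
Hence $\bm=\bM[\vp]$ solves the differential equation if and only if
\begin{equation}\label{eq:phi}
P\vp=\vp_{rr}+b(r,\vp)\frac{\vp_r}{r}-\frac{2\overline\vp\,(\vp_r^2+\vp_z^2)}{r^2+|\vp|^2},
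\qquad b(r,\vp):=\frac{3|\vp|^2-r^2}{r^2+|\vp|^2}.
\end{equation}
We call $\Lambda(z,t):=\vp(0,z,t)$ the \emph{thickness}. There holds
\begin{equation}\label{eq:grad}
|\nabla\bm|^2=4\,\frac{r^2|\vp_z|^2+|r\vp_r-\vp|^2+|\vp|^2}{(r^2+|\vp|^2)^2},
\qquad\text{so that}\quad |\nabla\bm|=\frac{\sqrt8}{|\Lambda|}\ \text{ on the axis.}
\end{equation}

A \emph{profile} is a function $u\in C^\infty(\overline D;\C)$ which does not depend on $\theta$, has no zero on the axis, and satisfies $\partial_n(u/r)=0$ on $\partial D\cap\{r>0\}$. The maps $\bM[u]$ are exactly the smooth equivariant maps with $\partial_n\bm=0$ that equal $-\be_3$ on the axis and nowhere else and have nonzero gradient there. They form an open set among the equivariant Neumann data.

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $u^0$ be a profile and let $\Lambda^\infty$ solve
\[
P\Lambda^\infty=0\ \text{ for }0<z<\pi,\qquad \Lambda^\infty_z=0\ \text{ for }z\in\{0,\pi\},\qquad \Lambda^\infty(z,0)=u^0(0,z).
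\]
Assume that, for some $t_*>0$, the function $\Lambda^\infty$ has exactly one zero in $[0,\pi]\times[0,t_*]$, that this zero is $(z_*,t_*)$ with $0<z_*<\pi$, and that $\Lambda^\infty_z$ and $\Lambda^\infty_t$ are linearly independent over $\R$ there.

If $\lambda>0$ and $u$ is a profile with $\lambda+\|u-u^0\|_{C^2(\overline D)}$ sufficiently small, then the solution of~\eqref{eq:llg} with $\bm^0=\bM[\lambda u]$ blows up at a finite time $T$. It has the form $\bm=\bM[\vp]$, and there is a point $x_T=(0,z_T)\in D$ with the following properties.
\begin{enumerate}
\item $\bm$ extends smoothly to $\big(\overline D\times(0,T]\big)\setminus\{(x_T,T)\}$.
\item The blow-up is of Type~II. More precisely, as $t\to T$,
\[
|\nabla\bm(x_T,t)|\ge\frac1{\sqrt{T-t}}\exp\Big((1+o(1))\sqrt{\tfrac12|\log(T-t)|}\Big).
\]
With $\Lambda=\Lambda(z_T,t)$, we have $\bm(x_T+|\Lambda|\,\cdot\,,t)-\bM\big[\Lambda/|\Lambda|\big]\to0$ in $C^1_{\rm loc}(\R^3)$.
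\item There is a complex function $a(s)$ such that, as $s=|x-x_T|\to0$,
\[
\vp(r,z,T)=a(s)\big(z-z_T+o(s)\big),\qquad |a(s)|=\exp\Big(-(1+o(1))\sqrt{|\log s|}\Big).
\]
\end{enumerate}
Moreover, $(z_T,T)\to(z_*,t_*)$ and $\sup_{z,\,t<T}|\Lambda/\lambda-\Lambda^\infty|\to0$ as $\lambda+\|u-u^0\|_{C^2}\to0$.
\end{theorem}

\begin{corollary}\label{cor}
\mbox{}
\begin{enumerate}
\item The conclusions {\rm(i)--(iii)} hold for a nonempty open set of smooth equivariant data, each of which omits a neighbourhood of $\be_3$.
\item Every $C^\infty$-neighbourhood of the constant $-\be_3$ contains data with the following property. If a suitable constant field $H\be_3$ is applied for a short time and then switched off, the solution blows up as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

The expression in Theorem~\ref{thm:main}~(ii) is the one known from the Keller--Segel system~\cite{HV}. We prove it as a lower bound only, whereas the exponent in~(iii) is exact. We do not treat perturbations that break the symmetry, the stray field, or the continuation beyond~$T$.

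\section{Auxiliary Results}
In this section, constants depend only on $\kappa$ unless stated otherwise, and $\nabla\vp=(\vp_r,\vp_z)$. Solutions of~\eqref{eq:phi} are smooth and even in $r$, with $\Lambda\ne0$. The equation is invariant under the rescaling $\vp\mapsto s^{-1}\vp(sr,sz,s^2t)$. For a point $Y=(z_0,t_0)$ of the axis, let
\[
Q_s(Y):=\{0\le r\le s,\ |z-z_0|\le s,\ t_0-s^2\le t\le t_0\},\qquad Q_s:=Q_s(0,0).
\]
The derivative $\partial_z^j\partial_t^l$ is called tangential of order $j+2l$. We write $|v(r)|_k$ for the parabolic H\"older norm of order $k+1/2$ in $(z,t)$ at fixed $r$, and $|v|_{k,Q}$ for its supremum over $r$ in a cylinder $Q$. The heat kernel of $P$ is $G(z,t):=(\kappa/4\pi t)^{1/2}e^{-\kappa z^2/4t}$.

By the \emph{classical estimates} we mean the following fact. Let $v$ solve $\kappa v_t-\Delta v=f(x,v,\nabla v)$, where $f$ is smooth, at most quadratic in $\nabla v$, and $f(x,0,0)=0$. If $\sup|v|$ is small on a cylinder, then on a smaller cylinder all derivatives of $v$ are $O(\sup|v|)$. The same holds at a Neumann boundary. Indeed, the inequality $\|\nabla v\|_{L^{2p}}^2\lesssim\|v\|_{L^\infty}\|v\|_{W^{2,p}}$ absorbs the quadratic term into the $L^p$-estimates.

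Away from the axis, small solutions of~\eqref{eq:phi} nearly solve
\begin{equation}\label{eq:lin}
Pv=v_{rr}-v_r/r\qquad(r>0).
\end{equation}

\begin{lemma}\label{lem:liou}
Let $v$ solve~\eqref{eq:lin} and be continuous up to $r=0$.
\begin{enumerate}
\item If $v=0$ for $r=0$, then $U=e^{i\theta}v/r$ solves $\kappa U_t=\Delta U$ across the axis.
\item Let $v$ be defined for all $r\ge0$, $z\in\R$, $t\le0$. If $|v|\lesssim(1+r+|z|+|t|^{1/2})^{7/4}$ and $Pv(0,\cdot)=0$ in distributions, then $v$ is an affine function of $z$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Off the axis, $U$ solves the heat equation and $U=o(1/r)$. Only the Fourier mode $e^{-i\theta}$ of a test function contributes, and this mode is $O(r)$. Cutting it off at radius $\sigma$ causes an error $o(\sigma^{-1})\cdot\sigma^{-1}\cdot\sigma^2\to0$.

(ii) By Liouville's theorem for $P$, the trace $v(0,\cdot)$ is affine in $z$. Subtract it and apply~(i). The mean of $|U|$ over a cylinder of size $R$ is $O(R^{3/4})$. Hence $U$ is constant, and thus zero by equivariance.
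\end{proof}

The linearization of~\eqref{eq:phi} at a constant of modulus $\mu>0$ is $P-B_\mu$, where
\[
B_\mu v:=v_{rr}+b(r,\mu)\frac{v_r}r=\frac{(w_\mu v_r)_r}{w_\mu},\qquad w_\mu(r):=\frac{r^3}{(r^2+\mu^2)^2}.
\]
For a function $v$ on $[0,1]$ with values in a Banach space, we have, uniformly in $\mu$,
\begin{equation}\label{eq:ode}
|v_r|\lesssim r\log(2+r/\mu)\sup|B_\mu v|,\qquad
|v_r|\lesssim r\log(2/r)\sup\big(|v|+|B_\mu v|\big).
\end{equation}
The first bound follows by integrating $(w_\mu v_r)_r$ from $0$. It implies the second for $r\le\mu$. For $r\ge\mu$, one integrates from $1$ instead and bounds $v_r(1)$ by interpolation.

The point of the next lemma is that its constants do not depend on $\mu$.

\begin{lemma}\label{lem:linear}
\mbox{}
\begin{enumerate}
\item The operator $\kappa^{-1}B_\mu$ generates a semigroup $S(t)$ on $C_0[0,\infty)$ with $\|\partial_t^jS(t)\|\le C_jt^{-j}$ for all $j\ge0$.
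\item If $(P-B_\mu)v=f$ in $Q_1$ and $Q':=Q_1\cap\{r\ge1/2\}$, then
\[
|v|_{k+2,Q_{1/2}}+|B_\mu v|_{k,Q_{1/2}}\le C_k\Big(|f|_{k,Q_1}+\sup_{Q_1}|v|+|v|_{k,Q'}+|v_r|_{k,Q'}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For fixed $\mu$, $B_\mu$ is the radial Laplacian of $\R^4$ plus a bounded drift, so it generates an analytic semigroup of angle $\pi/2$. It therefore suffices to prove $|\zeta|\sup|v|\lesssim\sup|(\zeta-B_\mu)v|$, uniformly in $\mu$, in each sector $|\arg\zeta|\le\pi-\sigma$. By scaling, we may take $|\zeta|=1$.

Suppose that $\sup|v_n|=1$ and $f_n:=(\zeta_n-B_{\mu_n})v_n\to0$, with $\zeta_n\to\zeta$. The $v_n$ are equicontinuous by~\eqref{eq:ode} and interpolation. If their maximum points tend to infinity, translates converge to a bounded nonzero solution of $v''=\zeta v$ on $\R$, which is impossible. Otherwise a subsequence converges to a bounded $v\ne0$ with $(wv')'=\zeta wv$. Here $w=r^3$, $w=w_\mu$ or $w=1/r$, according to the limit of $\mu_n$. A bounded solution decays exponentially at infinity, together with its derivative. In the case $\mu_n\to0$ we have
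\[
\int_0^1w_{\mu_n}(\zeta_nv_n-f_n)\,dr=w_{\mu_n}(1)v_n'(1)=O(1),
\]
while the mass of $w_{\mu_n}$ diverges and concentrates at $r=0$. Hence $v(0)=0$ in this case. In view of~\eqref{eq:ode}, integration by parts gives $\int w(|v'|^2+\zeta|v|^2)\,dr=0$ in all three cases, a contradiction.

(ii) The fundamental solution $K(z,t)=\kappa^{-1}G(z,t)S(t)$ of $P-B_\mu$ is smooth in operator norm for $(z,t)\ne0$. By~(i), its derivatives of order $j$ are $O((|z|+|t|^{1/2})^{-1-j})$. Split $K$ smoothly into pieces $K_n$ supported at parabolic distance about $2^{-n}$. Derivatives of $K_n$ have mean zero, so the derivatives of $K_n*g$ of order $j\ge1$ are $O(2^{-n(5/2-j)}|g|_0)$. Summing over $n$ and differentiating, we obtain locally $|K*g|_{k+2}\lesssim|g|_k$ for compactly supported $g$.

Now take cutoffs $\chi(r)$ and $\psi(z,t)$ that equal one near $Q_{1/2}$. Then
\[
\chi\psi v=K*\big(\chi\psi f-\psi[B_\mu,\chi]v\big)+K*\big(\chi[P,\psi]v\big).
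\]
The first term is covered by the preceding estimate; extending its source to $t>0$ does not affect $t\le0$. The source of the second term is separated from $Q_{1/2}$ in $(z,t)$, so all derivatives can be moved to $K$. Finally, $B_\mu v=Pv-f$.
\end{proof}

The following lemma is a regularity theorem for strings of any thickness. It also identifies the first correction to the equation $P\Lambda=0$.

\begin{lemma}\label{lem:reg}
There is $\eps_0>0$ with the following property. Let $\vp$ solve~\eqref{eq:phi} in $Q_1$. Put $\Lambda_0:=\Lambda(0,0)$, $\mu:=|\Lambda_0|$ and $v:=\vp/\Lambda_0-1$, and assume $\eps:=\sup_{Q_1}|v|\le\eps_0$.
\begin{enumerate}
\item There holds $|v|_{6,Q_{1/2}}+|B_\mu v|_{4,Q_{1/2}}\lesssim\eps$.
\item Let $\mu\le\eps_0$, let $p$ be an affine function of $z$, and put $e:=\mu^{-1}\sup_{Q_1}|\vp-p|+|\log\mu|^{-1}$. In $Q_{1/4}$, the tangential derivatives of $\vp-p$ of order at most $4$ are $O(\mu e)$, and those of $\vp_r$ of order at most $2$ are $O(\mu e\,r^{1/2})$. At the origin,
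\begin{equation}\label{eq:axis0}
|\log\mu|\,P\Lambda=-\frac{\Lambda_z^2}{2\Lambda}+O(\mu e).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(P-B_\mu)v=F$ with
\[
F=\frac{4r^2(|\vp|^2-\mu^2)}{(r^2+|\vp|^2)(r^2+\mu^2)}\,\frac{v_r}{r}-\frac{2\mu^2(1+\overline v)(v_r^2+v_z^2)}{r^2+|\vp|^2}.
\]
If $n:=|v|_6+|B_\mu v|_4\le1$ on a cylinder of unit size, then~\eqref{eq:ode} gives there
\begin{equation}\label{eq:F}
|F(r)|_4\lesssim n^2(1+r/\mu)^{-1}.
\end{equation}
On a cylinder of size $r/2$ at distance $r$ from the axis, the classical estimates apply to $v$ after rescaling, uniformly in $\mu$.

(i) For $Q_{10s}(Y)\subset Q_1$, let $n(Y,s)$ be the quantity $n$ for $Q_s(Y)$ rescaled to unit size, so that $\mu$ becomes $\mu/s$. We claim that $n(Y,s)\le K\eps$ for a large constant $K$. By smoothness, this holds for all sufficiently small $s$. Assume it for all radii up to $s/2$. For each axis point $Y'$ of $Q_s(Y)$, Lemma~\ref{lem:linear}~(ii), \eqref{eq:F} and the classical estimates give $n(Y',s/4)\lesssim\eps+K^2\eps^2$. We cover $Q_s(Y)$ by such cylinders and use the classical estimates for $r\ge s/4$. This yields $n(Y,s)\le C(\eps+K^2\eps^2)$, which is at most $K\eps$ if $K=2C$ and $K^2\eps_0\le1$. The claim follows by induction, and one more covering proves~(i).

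(ii) We work in $Q_{1/2}$, where $\int w_\mu\,dr=|\log\mu|+O(1)$. Let $F_0(z,t)$ be the mean of $F$ with respect to $w_\mu\,dr$. By~\eqref{eq:F}, $|F_0|_4\lesssim|\log\mu|^{-1}$. Define $\Psi$ by $B_\mu\Psi=F_0-F$ and $\Psi|_{r=0}=0$. Since $w_\mu\Psi_r$ vanishes at both ends of the interval, we may integrate from $0$ if $r\le\mu$ and from $1/2$ otherwise. We get
\[
|\Psi_r(r)|_4\lesssim\frac{r\log(2/r)}{|\log\mu|}+\min\{r,\mu\}\lesssim\frac{r^{1/2}}{|\log\mu|}.
\]
The function $\tilde v:=(\vp-p)/\Lambda_0-\Psi$ satisfies $(P-B_\mu)\tilde v=F_0-P\Psi$, and the norm $|\cdot|_2$ of the right-hand side is $O(e)$. For $r\ge1/8$, $F$ is $O(\mu)$ with all derivatives, so interior estimates bound all derivatives of $(\vp-p)/\Lambda_0$ by $Ce$ for $1/4\le r\le1/2$. Lemma~\ref{lem:linear}~(ii) now gives $|\tilde v|_{4,Q_{1/4}}+|B_\mu\tilde v|_{2,Q_{1/4}}\lesssim e$. Together with~\eqref{eq:ode}, this proves the derivative bounds.

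For~\eqref{eq:axis0}, integrate $w_\mu Pv=(w_\mu v_r)_r+w_\mu F$ over $0<r<1/4$ at $z=t=0$. We have $Pv(0)=O(e)$, $Pv(r)-Pv(0)=O(er)$ and $v_r(1/4)=O(e)$. Hence $|\log\mu|\,Pv(0)=\int w_\mu F\,dr+O(e)$. Moreover $v=O(r)$, $v_r=O(r^{1/2})$ and $v_z=v_z(0)+O(r)$, so that
\[
F=\frac{\mu^2}{r^2+\mu^2}\big(-2v_z(0)^2+O(r^{1/2})\big).
\]
Since $\int_0^\infty\mu^2r^3(r^2+\mu^2)^{-3}dr=1/4$, we obtain $\int w_\mu F\,dr=-v_z(0)^2/2+O(\mu^{1/2})$. Multiplication by $\Lambda_0$ concludes the proof.
\end{proof}

Near the pinch, $\vp$ will be close to an affine function of $z$ at every scale. The next definition makes this quantitative. We fix $\nu:=1/1000$ and a small constant $\eta_0>0$, which is subject to finitely many conditions below.

\begin{definition}\label{def:flat}
For a solution of~\eqref{eq:phi} with $0<|\vp_z|<1$, we put
\begin{gather*}
Z:=\Lambda/\Lambda_z,\qquad \rho:=|Z|,\qquad d:=r+\rho,\qquad A:=|\vp_z|,\qquad L:=\log(1/A),\\
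\eta:=d^{1/2}+L^{-3/4},\qquad
N:=|\vp_r|+d\big(|\vp_{zz}|+|\vp_{zr}|+|\vp_t|\big)+d^2|\vp_{zt}|.
\end{gather*}
The solution is \emph{flat} in a cylinder if $\eta\le\eta_0$ and $N\le\eta A$ at all of its points.
\end{definition}

Let $\vp$ be flat in $Q_\delta(Y)$ and let $\rho(Y)\le s\le\delta/10$. To \emph{normalize at $(Y,s)$} means to translate $Y$ to the origin and to rescale $s$ to $1$. The function $\eta$ keeps the values computed in the original variables. We then denote by $a$, $\bar A$, $\bar L$, $\bar\eta$ the values of $\vp_z$, $A$, $L$, $\eta$ at $(r,z,t)=(1,0,0)$.

\begin{lemma}\label{lem:geo}
In this situation the following holds.
\begin{enumerate}
\item On the axis, $|Z_z-1|\le\eta$ and $|Z_t|\le2\eta/\rho$. In particular, $\Re Z$ increases in $z$ with slope at least $1/2$, and $|\partial_t\rho^2|\le1$.
\item Normalize at $(Y,s)$, and put $R:=1+r+|z|+|t|^{1/2}$ and $h:=(R^2/d)^\nu$. For $R\le\delta/s$,
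\begin{gather*}
(A/\bar A)^{\pm1}\lesssim h,\qquad \eta+|\vp_z/a-1|\lesssim\bar\eta R^{1/2}h,\\
|\vp-\Lambda(0,0)-az|\lesssim\bar\eta\bar AR^{7/4}.
\end{gather*}
\item Let $Z,\rho,A,L,\eta$ be evaluated at $Y$. There is a constant $c>0$ such that, at the points $(r,Y)$ with $r\le c\rho$,
\[
|\vp-\Lambda|\lesssim Ar,\quad |\vp_z-\Lambda_z|\lesssim\frac{Ar}\rho,\quad |\vp_r|^2\lesssim\frac{A^2r}\rho,\quad |\vp_t-\Lambda_t|\lesssim\frac{\eta Ar}{\rho^2}.
\]
Moreover, at $Y$,
\begin{equation}\label{eq:axis}
P\Lambda=-\frac{\Lambda_z}{2LZ}\,\big(1+O(\eta)\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) follows by differentiating $Z$. It implies $d\lesssim R$ after normalization.

For~(ii), join the given point to $(1,0,0)$ by moving out to $r=R$, then to $z=t=0$, and then in to $r=1$. With respect to $(|dr|+|dz|)/d+|dt|/d^2$, this path has length $O(l)$, where $l:=\log(2+R^2/d)$. By flatness, $\log\vp_z$ changes at rate at most $\eta$ along it. Hence $|L-\bar L|\lesssim\eta_0l$ on the path, and consequently $\eta\lesssim\bar\eta R^{1/2}l$ there. Therefore
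\[
|\log(\vp_z/a)|\lesssim\min\{\eta_0l,\ \bar\eta R^{1/2}l^2\}.
\]
For small $\eta_0$, this gives the first two estimates. The third follows by integrating $\vp_r$, $\vp_z-a$ and $\vp_t$ along the same path and on to the origin.

For~(iii), apply~(ii) with $s=\rho(Y)$. For $c=\eps_0/10$ and small $\eta_0$, it shows that Lemma~\ref{lem:reg} applies on $Q_{4c\rho}(Y)$, with $\mu=A/(4c)$ and $e\lesssim\eta$. All claims follow from Lemma~\ref{lem:reg}~(ii).
\end{proof}

The right-hand side of~\eqref{eq:axis} is of size $A/(L\rho)$, and $1/\rho$ is not uniformly integrable across the pinch. The next lemma is the key step. It shows that these contributions nevertheless cannot add up to a corner of $\Lambda$.

\begin{lemma}\label{lem:kink}
Let $\vp$ be flat in $Q_\delta(Y)$, let $\rho(Y)\le s\le\delta/1000$, and normalize at $(Y,s)$. Then all $\psi\in C_c^\infty((-1,1)\times(-1,0))$ satisfy
\[
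\Big|\iint\psi\,P\Lambda\,dz\,dt\Big|\lesssim\bar A\,\bar\eta^{4/3}\|\psi\|_{C^2}.
\]
\end{lemma}
\begin{proof}
Let $\|\psi\|_{C^2}\le1$. We work in $Q_2$, and $A,L,\eta$ denote values on the axis. Put
\[
\omega:=\frac{r^3}{(r^2+|\vp|^2)^2},\qquad\omega_0:=w_{\bar A}.
\]
By Lemma~\ref{lem:geo}~(i), on each time slice $\rho\ge|z-z_1|/2$ for some $z_1=z_1(t)$. By Lemma~\ref{lem:geo}~(ii),
\begin{equation}\label{eq:basic}
|\vp|\lesssim\bar A,\quad |\nabla\vp|\lesssim\bar A\rho^{-\nu},\quad |\vp_r|+|\vp_z-a|+d|\vp_t|\lesssim\bar\eta\bar Ad^{-2\nu},
\end{equation}
and $|L-\bar L|\lesssim1+|\log\rho|$. In particular, $\omega_0\lesssim\omega$. For $r\le c\rho$ we have $\omega=w_{|\Lambda|}(1+O(A))$, and all weights are at most $1/r$. Since $|\Lambda|=A\rho$, it follows that
\begin{equation}\label{eq:weights}
\int_0^{c\rho}\omega\,dr\simeq L,\qquad\int_0^2|\omega-\omega_0|\,dr\lesssim1+|\log\rho|.
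\end{equation}

\emph{Step 1: dissipation.} Equation~\eqref{eq:phi} is equivalent to
\begin{equation}\label{eq:div}
\kappa\omega\vp_t=(\omega\vp_r)_r+(\omega\vp_z)_z+\frac{2\omega\vp|\nabla\vp|^2}{r^2+|\vp|^2}.
\end{equation}
Multiplying by $\overline\vp_t$ and taking real parts gives
\[
\alpha\omega|\vp_t|^2+\tfrac12\partial_t(\omega|\nabla\vp|^2)=\Re\operatorname{div}(\omega\overline\vp_t\nabla\vp).
\]
With a cutoff function, \eqref{eq:basic} and~\eqref{eq:weights}, we obtain
\begin{equation}\label{eq:diss}
\int_{Q_{3/2}}\omega|\vp_t|^2\lesssim\int_{Q_2}\omega|\nabla\vp|^2\lesssim\bar A^2\bar L,
\end{equation}
where the measure is $dr\,dz\,dt$.

\emph{Step 2: the bilinear momentum balance.} We now multiply~\eqref{eq:div} by $\vp_z$, \emph{without} complex conjugation. This gives
\begin{equation}\label{eq:mom}
\kappa\omega\vp_t\vp_z=(\omega\vp_r\vp_z)_r+\tfrac12\big(\omega(\vp_z^2-\vp_r^2)\big)_z+E,
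\end{equation}
where
\[
E=\frac{2\omega}{r^2+|\vp|^2}\Big(-i\vp_z^2\Im(\overline\vp\vp_z)+\vp\vp_z|\vp_r|^2-\vp_r^2\Re(\overline\vp\vp_z)\Big).
\]
Thus the main part of $E$ involves only the rotation of the phase. Write $Z=\rho e^{\pm i\vartheta}$ with $\vartheta\in[0,\pi]$. For $r\le c\rho$, Lemma~\ref{lem:geo}~(iii) bounds the bracket by $CA^4(\rho\sin\vartheta+r)$. For $r\ge c\rho$, Lemma~\ref{lem:geo}~(ii) at scale $\rho$ gives $|E|\lesssim A^4r^{-2}(r/\rho)^{4\nu}$. Integrating in $r$ and using $A\le1/L$, we find
\begin{equation}\label{eq:E}
\int_0^1|E|\,dr\lesssim\frac{A^2\sin\vartheta}{\rho}+\frac{A^2}{L\rho}.
\end{equation}

\emph{Step 3: the error is integrable.} We claim that
\begin{equation}\label{eq:Eint}
\int_{Q_1}|E|\lesssim\bar A^2 .
\end{equation}
Let $\Theta:=(L^{-1}\int_0^{c\rho}\omega|\vp_t|^2dr)^{1/2}$. Averaging $\vp_t$ with the weight $\omega$ and using Lemma~\ref{lem:geo}~(iii), we get $|\Lambda_t|\lesssim\Theta+\eta A/(L\rho)$. Hence~\eqref{eq:axis} yields
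\[
\frac{\Lambda_{zz}}{\Lambda_z}=\frac{1+O(\eta)}{2LZ}+O(\Theta/A).
\]
Since $Z_z/Z=1/Z-\Lambda_{zz}/\Lambda_z$, we have almost everywhere
\begin{equation}\label{eq:two}
(A^2)_z=\frac{A^2(\cos\vartheta+O(\eta))}{L\rho}+O(A\Theta),\qquad
\frac{\sin\vartheta}{\rho}\le-\vartheta_z+\frac{C}{L\rho}+\frac{C\Theta}{A}.
\end{equation}
Fix $t$ and choose $z_\pm\in\pm[1,3/2]$ with $\rho(z_\pm,t)\ge1/8$, so that $A\lesssim\bar A$ at these points. With integrals over $(z_-,z_+)$, put
\[
I:=\int\frac{A^2}{L\rho}\,dz,\qquad J:=\int\frac{A^2\sin\vartheta}{\rho}\,dz,\qquad S:=\bar A^2+\int A\Theta\,dz .
\]
Multiply the second relation in~\eqref{eq:two} by $A^2$, integrate by parts, and use the first. This gives $J\lesssim I+S$.

Next multiply the first relation by the sign of $\cos\vartheta$. This sign changes at most once, and then from $-$ to $+$. The integral of the left-hand side is therefore at most $A^2(z_-)+A^2(z_+)$. Since $|\cos\vartheta|\ge1-\sin\vartheta$ and $1/L\le\eta_0$, we obtain
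\[
(1-C\eta_0)I\le CS+\eta_0J .
\]
For small $\eta_0$, the two inequalities imply $I+J\lesssim S$. Finally, \eqref{eq:diss} gives
\[
\iint A\Theta\lesssim\Big(\iint A^2/L\Big)^{1/2}(\bar A^2\bar L)^{1/2}\lesssim\bar A^2 .
\]
Together with~\eqref{eq:E}, this proves~\eqref{eq:Eint}.

\emph{Step 4: linearization.} Let $\chi(r)$ be a cutoff which equals one on $[0,1/2]$ and vanishes for $r\ge1$. Testing~\eqref{eq:mom} with $\chi\psi$ gives
\[
\int\chi\Big(\kappa\psi\,\omega\vp_z\vp_t+\tfrac12\psi_z\,\omega(\vp_z^2-\vp_r^2)\Big)=O(\bar A^2).
\]
We replace $\frac12\omega(\vp_z^2-\vp_r^2)$ by $\omega_0(a\vp_z-a^2/2)$. By~\eqref{eq:basic} and~\eqref{eq:weights}, the error is $O(\bar A^2(1+\bar\eta^2\bar L))$, and the term with $a^2/2$ integrates to zero.

We also replace $\omega\vp_z\vp_t$ by $\omega_0a\vp_t$. On $\{\rho\ge\bar\eta^3\}$, the error is at most
\[
C\bar\eta\bar A^2(1+\bar\eta\bar L)\iint_{\rho\ge\bar\eta^3}\rho^{-1-4\nu}\lesssim\bar A^2\bar L\,\bar\eta^{2-12\nu}.
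\]
On $\{\rho\le\bar\eta^3\}$, we use $\omega_0\lesssim\omega$, the Cauchy--Schwarz inequality and~\eqref{eq:diss}. The error there is at most
\[
C\bar A^2\bar L\Big(\iint_{\rho\le\bar\eta^3}\rho^{-3\nu}\Big)^{1/2}\lesssim\bar A^2\bar L\,\bar\eta^{4/3}.
\]
Since $1/\bar L\le\bar\eta^{4/3}$, we arrive at
\[
\Big|\int\chi\omega_0\,\vp\,(\kappa\psi_t+\psi_{zz})\Big|\lesssim\bar A\bar L\,\bar\eta^{4/3}.
\]
By~\eqref{eq:basic}, $\int\chi\omega_0|\vp-\Lambda|\,dr\lesssim\bar A$. Division by $\int\chi\omega_0\,dr=\bar L+O(1)$ proves the lemma.
\end{proof}

Since the exponent $4/3$ exceeds one, flatness improves at small scales.

\begin{lemma}\label{lem:improve}
Let $\vp$ be flat in $Q_\delta(Y)$ and let $X=(r,Y)$. If $\eta(X)$ is sufficiently small, depending on $\delta$, then $N\le\eta A/2$ at $X$.
\end{lemma}
\begin{proof}
Consider a sequence of solutions and points with $\eta(X)\to0$. We show that $N=o(\eta A)$ along a subsequence. Normalize at $(Y,d(X))$. Then $\eta(X)\simeq\bar\eta$ and $A(X)\simeq\bar A$. By Lemma~\ref{lem:geo}~(ii), the functions
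\[
v:=\frac{\vp-\Lambda(0,0)-az}{\bar\eta a}
\]
are $O(R^{7/4})$. They are locally equicontinuous up to the axis, because $|v_r|\lesssim r^{-2\nu}$ locally and all first derivatives are locally bounded for $r>0$. Away from the axis, $\vp$ solves~\eqref{eq:lin} up to an error $O(\bar A^3)=o(\bar\eta\bar A)$. So a subsequential limit of $v$ solves~\eqref{eq:lin}. By Lemma~\ref{lem:kink}, applied at fixed multiples of the present scale, its trace is annihilated by $P$. By Lemma~\ref{lem:liou}~(ii), the limit is affine. Hence $\sup_{Q_2}|\vp-p|=o(\bar\eta\bar A)$ for suitable affine functions $p$ of $z$.

If $r\le c/2$, then $\rho(Y)\ge1/2$. Lemma~\ref{lem:reg}~(ii) then applies on $Q_{4c\rho}$ with $e=o(\bar\eta)+O(1/\bar L)=o(\bar\eta)$, and gives the claim. If $r\ge c/2$, the claim follows from interior estimates for~\eqref{eq:lin}, since the error is $O(\bar A^3)$ with all derivatives.
\end{proof}

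Flatness includes the smallness of the slope $A$. This too has to be propagated through infinitely many scales, and here the sign in~\eqref{eq:axis} is decisive.

\begin{lemma}\label{lem:drift}
Let $\vp$ be flat in $Q_\delta(Y)$, let $X=(r,Y)$ with $r\le\delta/2$, and let $A_0:=|\vp_z(\delta/2,Y)|$ be sufficiently small, depending on $\delta$. Then $A(X)\lesssim A_0$. Moreover,
\[
L(X)^2=(1+o(1))\,|\log d(X)|\qquad\text{as }d(X)\to0,
\]
uniformly as long as $A_0$ stays bounded away from zero.
\end{lemma}
\begin{proof}
Let $Y=0$ and $L_0:=\log(1/A_0)$. On the radial segment over $Y$ we have $|\partial_r\log\vp_z|\le\eta/d$. So $\log\vp_z$ changes by $O(1)$ on the part where $d\ge L_0^{-2}$. Where $d\lesssim L_0^{-2}$, we have $L\lesssim d^{-1/2}$ and therefore $\eta\simeq L^{-3/4}$.

Let $\chi(z)$ be a cutoff which equals one for $|z|\le\delta/20$ and vanishes for $|z|\ge\delta/10$. Put
\[
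g(s):=\int\Lambda_z(z,-s^2)\,G(z,s^2)\,\chi(z)\,dz .
\]
Consider $s\le L_0^{-2}$ with $s\ge L(s,Y)\,d(X)$, and normalize at $(Y,s)$. Below, $o(1)$ refers to $\bar L\to\infty$. By Lemma~\ref{lem:geo}~(ii), both $g(s)$ and $g(2s)$ equal $a(1+O(\bar\eta))$. Since $\rho(Y)\le1/\bar L$, the same lemma gives
\begin{equation}\label{eq:cone}
\Lambda=az+O(\bar\eta\bar AR^{7/4}).
\end{equation}
We differentiate the integral defining $g$ in time and use $G_z(z,t)=-\kappa zG/(2t)$. In the normalized variables, this yields
\begin{equation}\label{eq:g}
g(s)-g(2s)=\int_{-4}^{-1}\!\!\int P\Lambda\;\frac{z\,G(z,-t)}{2|t|}\,\chi\,dz\,dt+o(\bar A/\bar L).
\end{equation}
The terms containing $\chi'$ are negligible because of the Gaussian factor. The same holds for the region $|z|\ge\bar\eta^{-1/10}$. We split the rest smoothly at $|z|\simeq\sigma:=\bar\eta^{1/2}$.

For $|z|\gtrsim\sigma$, \eqref{eq:axis}, \eqref{eq:cone} and Lemma~\ref{lem:geo}~(ii) give
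\[
P\Lambda=-\frac{a\,(1+o(1))}{2\bar Lz}.
\]

For $|z|\lesssim\sigma$, we use a partition of unity in time with $O(\sigma^{-2})$ pieces of length $\sigma^2$. By~\eqref{eq:cone} and $|\Lambda|\gtrsim\bar A\rho^{1+\nu}$, we have $\rho(0,t)\le\sigma$. So Lemma~\ref{lem:geo}~(ii) applies at scale $\sigma$. It shows that, on each piece, $\Lambda$ differs from an affine function of $z$ by $O(\bar\eta\bar A\sigma^{1-2\nu})$. We subtract this function and move $P$ to the test function, whose derivatives of order two are $O(1/\sigma)$. Each piece has area $O(\sigma^3)$, and thus contributes $O(\bar\eta\bar A\sigma^{3-2\nu})$. The boundary terms at $t=-4$ and $t=-1$ obey the same bound. The total is $O(\bar A\bar\eta^{3/2-\nu})=o(\bar A/\bar L)$.

Since $\int G\,dz=1$, \eqref{eq:g} becomes
\[
g(s)-g(2s)=-\frac{a\log2}{2\bar L}\,(1+o(1)).
\]
Hence $|g(s)|<|g(2s)|$ and
\[
\log^2|g(s)|-\log^2|g(2s)|=\log2+o(1).
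\]
We iterate this over dyadic $s$ until the condition $s\ge L(s,Y)\,d(X)$ fails. The remaining part of the segment spans $O(\log L)$ dyadic scales of $d$, on which $\log\vp_z$ changes by $O(\eta\log L)=o(1)$. Both assertions follow.
\end{proof}

\section{Proof of the Main Result}
It suffices to consider sequences $\lambda_n\to0$ and $u_n^0\to u^0$ in $C^2$, and to prove the assertions along a subsequence. Let $\bm_n$ be the solutions and $T_n$ their maximal times. We write $\bm_n=\bM[\vp_n]$ and $\vp_n=\lambda_nu_n$ as long as this is possible. For $r<r_0$, we extend everything by even reflection across $z=0$ and $z=\pi$. Constants may now depend on $D$ and $u^0$, but not on $n$.

The expected limit of $u_n$ is the continuous function $u^\infty$ which solves~\eqref{eq:lin} with
\[
u^\infty|_{r=0}=\Lambda^\infty,\qquad\partial_n(u^\infty/r)=0,\qquad u^\infty|_{t=0}=u^0 .
\]
It is unique by Lemma~\ref{lem:liou}~(i). It exists in the form $u^\infty=\chi(r)\Lambda^\infty+re^{-i\theta}U$, where $\chi$ is a cutoff supported in $[0,r_0)$ and equal to one near $0$. Here $U$ solves the Neumann problem for
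\[
\kappa U_t-\Delta U=e^{i\theta}r^{-1}(\chi''-\chi'/r)\Lambda^\infty
\]
with the smooth initial value $e^{i\theta}(u^0-\chi\Lambda^\infty(\cdot,0))/r$. In particular, $u^\infty$ is smooth and even in $r$ for $t>0$.

\emph{Step 1: the initial layer.} We claim that there is $t_0>0$ such that, for large $n$,
\begin{equation}\label{eq:init}
|u_n-u_n^0|\le t^{1/4}\qquad\text{for }0\le t\le t_0 .
\end{equation}
For fixed $n$, this holds for a short time by the local theory. We assume it up to some time and improve it. Away from the axis, $W$ is $O(\lambda_n)$, and the classical estimates with $C^2$ initial data give $|u_n-u_n^0|\lesssim t^{1/2}$.

Near the axis, $|u_n|\simeq1$. On cylinders of size $\sqrt t/2$ at time $t$, the oscillation of $u_n$ is $O(t^{1/4})$. Lemma~\ref{lem:reg}~(i), \eqref{eq:ode} and the classical estimates give
\[
|\nabla u_n|\lesssim t^{-1/4},\qquad|\partial_ru_n|/r\lesssim t^{-3/4}\log(2+r/\lambda_n).
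\]
Fix $z_0$, put $\mu:=\lambda_n|u_n^0(0,z_0)|$, and let $\chi(r)$ be a fixed cutoff with small support. By~\eqref{eq:phi},
\[
\big|(P-B_\mu)\big(\chi(u_n-u_n^0)\big)\big|\lesssim t^{-1/2}+(\lambda_n+|z-z_0|)\,t^{-3/4}.
\]
Duhamel's formula and Lemma~\ref{lem:linear}~(i) yield $|u_n-u_n^0|\lesssim t^{1/2}+\lambda_nt^{1/4}$ at $z=z_0$. This improves~\eqref{eq:init}. By~\eqref{eq:grad}, the solution continues to exist, and the claim follows.

\emph{Step 2: the bootstrap assumptions.} Let
\[
\mathcal U_\delta:=\{r\le\delta,\ |z-z_*|\le\delta,\ |t-t_*|\le\delta^2\},\qquad t_1:=t_*+\delta^2 .
\]
The zero $(z_*,t_*)$ is isolated. For small $\delta$, it is therefore the only zero of $\Lambda^\infty$ with $t\le t_1$, and $u_z^\infty\ne0$ in $\mathcal U_\delta$. The quantities of Definition~\ref{def:flat}, computed for $u^\infty$, satisfy $d\lesssim\delta$ and $N/A\lesssim d$ there. We fix $\delta$ so small that
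\begin{equation}\label{eq:limflat}
N/A\le d^{1/2}/4\quad\text{and}\quad d^{1/2}\le\eta_0/4\qquad\text{for }u^\infty\text{ in }\mathcal U_\delta .
\end{equation}
We then fix $\delta'>0$ much smaller than $\eps_0\min|\Lambda^\infty|$, where the minimum is taken over $t\le t_1$ outside $\mathcal U_{\delta/8}$.

Let $\tau_n$ be the supremum of the times $\tau<\min\{T_n,t_1\}$ such that, for $t\le\tau$,
\begin{equation}\label{eq:boot}
|u_n-u^\infty|\le\delta'\ \text{ in }D,\qquad
\vp_n\text{ is flat and }|\partial_z\vp_n|\le\lambda_n^{1/2}\ \text{ in }\mathcal U_\delta .
\end{equation}
By Step~1, $\tau_n$ is bounded away from zero. We may assume that it converges.

\emph{Step 3: convergence.} We show that
\begin{equation}\label{eq:conv}
\sup_{t<\tau_n}\ \sup_D|u_n-u^\infty|\to0 .
\end{equation}
First, the $u_n$ are equicontinuous. At $t=0$ this is~\eqref{eq:init}. Away from the axis it follows from the classical estimates. Near the axis and outside $\mathcal U_{\delta/4}$ it follows from Lemma~\ref{lem:reg}~(i), by the choice of $\delta'$. In $\mathcal U_{\delta/4}$, we integrate $|\partial_r\log\partial_z\vp_n|\le\eta_0/d$ inwards from $r=\delta/2$. There $|\partial_zu_n|\simeq1$ by the classical estimates and interpolation, if $\delta'$ is small. We obtain
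\begin{equation}\label{eq:crude}
d^{\nu}\lesssim|\partial_zu_n|\lesssim d^{-\nu},\qquad|\partial_ru_n|\lesssim d^{-\nu},\qquad|\Lambda_n|\gtrsim\lambda_n\rho^{1+\nu}.
\end{equation}
The bound for $\partial_ru_n$ carries equicontinuity up to the axis.

Let $u^*$ be a subsequential limit and $\Lambda^*$ its trace on the axis. Then $u^*$ satisfies~\eqref{eq:lin}, the boundary condition and the initial condition. It remains to see that $P\Lambda^*=0$. Where $\Lambda^*\ne0$ and $t>0$, \eqref{eq:axis0} gives $|P\Lambda_n|\lesssim\lambda_n/|\log\lambda_n|$ locally, so the equation holds there.

Now take a test function supported in $\mathcal U_{\delta/4}$ and in $\{t<\lim\tau_n\}$. Split it by a partition of unity at a small parabolic scale $s$. On the pieces where $\rho\ge s$, \eqref{eq:crude} bounds $|\Lambda_n|/\lambda_n$ from below. These pieces contribute $o(1)$ to $P\Lambda_n/\lambda_n$ as $n\to\infty$. By Lemma~\ref{lem:geo}~(i), there are $O(s^{-2})$ other pieces, and $\rho\lesssim s$ on them. By Lemma~\ref{lem:kink} and~\eqref{eq:crude}, each contributes at most
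\[
Cs^2\cdot s^{-\nu}\big(s^{1/2}+o(1)\big)^{4/3}.
\]
Letting $n\to\infty$ and then $s\to0$, we get $P\Lambda^*=0$. Hence $\Lambda^*=\Lambda^\infty$ and $u^*=u^\infty$, which is~\eqref{eq:conv}.

\emph{Step 4: closing the bootstrap.} The first condition in~\eqref{eq:boot} is improved by~\eqref{eq:conv}.

Consider next a sufficiently small fixed neighbourhood of $(0,z_*,t_*)$. For large $n$, $d$ is as small as we wish there, by~\eqref{eq:conv} and~\eqref{eq:crude}. So is $\eta$, since $L\ge\frac12|\log\lambda_n|$. Lemmas~\ref{lem:improve} and~\ref{lem:drift}, with $\delta/2$ in place of $\delta$, give
\begin{equation}\label{eq:better}
N\le\eta A/2,\qquad\eta\le\eta_0/2,\qquad A\lesssim\lambda_n .
\end{equation}

On the rest of $\mathcal U_\delta$, all derivatives of $u_n$ that occur in Definition~\ref{def:flat} converge uniformly to those of $u^\infty$. This follows from~\eqref{eq:conv}, Lemma~\ref{lem:reg} and the classical estimates; note that the radial derivatives involved are $O(r^{1/2})$. Hence~\eqref{eq:limflat} gives~\eqref{eq:better} there as well. This includes the time $t_*-\delta^2$, at which flatness is first required.

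Suppose now that $\tau_n<\min\{T_n,t_1\}$. Then $\bm_n(\tau_n)$ is smooth. It still has the form $\bM[\vp_n]$ because $\vp_n$ is bounded, and $\partial_z\vp_n\ne0$ in $\mathcal U_\delta$ by~\eqref{eq:crude} and the convergence just noted. By continuity, \eqref{eq:boot} persists beyond $\tau_n$, a contradiction. Thus $\tau_n=\min\{T_n,t_1\}$ for large $n$.

\emph{Step 5: blow-up.} By transversality, $\Lambda^\infty$ has winding number $\pm1$ on small circles around $(z_*,t_*)$. If $\limsup T_n>t_*$, then~\eqref{eq:conv} forces $\Lambda_n$ to vanish inside such a circle for some $n$, at a time before $T_n$. This contradicts~\eqref{eq:grad}. Hence $\limsup T_n\le t_*$, and $\tau_n=T_n$ for large $n$.

We fix a large $n$ and omit the index. For $t\ge t_0$ we have shown $|\nabla\vp|\lesssim\lambda$, so that~\eqref{eq:grad} gives
\[
|\nabla\bm|\lesssim(r+|\Lambda|)^{-1}.
\]
By Lemma~\ref{lem:geo}~(i), $Z$ extends continuously to $t=T$ for $|z-z_*|\le\delta$, and $Z(\cdot,T)$ has at most one zero. By~\eqref{eq:boot} and~\eqref{eq:crude}, $\nabla\bm$ stays locally bounded away from such a zero. Since $T$ is finite, there is exactly one zero $z_T$, and~(i) follows. Moreover $\Lambda(z_T,t)\to0$ as $t\to T$. By~\eqref{eq:conv}, this implies $(z_T,T)\to(z_*,t_*)$ as $n\to\infty$.

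Lemma~\ref{lem:geo}~(i) also gives $\rho:=\rho(z_T,t)\le\sqrt{T-t}$. By~\eqref{eq:grad} and Lemma~\ref{lem:drift},
\[
|\nabla\bm(x_T,t)|=\frac{\sqrt8}{A\rho}=\frac1\rho\exp\Big((1+o(1))\sqrt{|\log\rho|}\Big),
\]
which proves the lower bound in~(ii). The convergence in~(ii) holds because $|\nabla\vp|\le2A\to0$ as $(x,t)\to(x_T,T)$.

Finally, apply Lemma~\ref{lem:geo}~(ii) at $Y=(z_T,t)$ and scale $s$, and let $t\to T$. This gives~(iii) with $a(s):=\vp_z(s,z_T,T)$, whose modulus is determined by Lemma~\ref{lem:drift}. The proof of Theorem~\ref{thm:main} is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Take
\[
\Lambda^\infty(z,t):=e^{(t_*-t)/\kappa}\cos z+\frac{i\kappa}4\big(1+e^{4(t_*-t)/\kappa}\cos2z\big).
\]
At $t=t_*$ this equals $\cos z\,(1+\frac{i\kappa}2\cos z)$. It vanishes only at $z_*=\pi/2$, where $\Lambda^\infty_z=-1$ and $\Lambda^\infty_t=i$. For small $t_*$, there is no other zero with $0\le t\le t_*$. With a cutoff $\chi$ supported in $[0,r_0)$ and equal to one near $0$, put
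\[
u^0:=r\exp\Big(\chi(r)\log\frac{\Lambda^\infty(z,0)}{r}\Big).
\]
This is a profile without zeros. Hence $\bM[\lambda u]$ omits $\be_3$ for all $u$ near $u^0$, and Theorem~\ref{thm:main} applies.

(ii) The field adds $H(\be_3-m_3\bm)$ to the right-hand side of~\eqref{eq:llg}. In the coordinate $V=1/W$, which vanishes at $-\be_3$, the equation becomes
\[
\kappa V_t=\Delta V-\frac{2\overline V\,\nabla V\cdot\nabla V}{1+|V|^2}+HV .
\]
Fix a small $\lambda$ and let $V^0:=re^{-i\theta}/(\lambda u^0)$, which is smooth on $\overline D$. Start from $e^{-K/\kappa}V^0$. For large $K$, this is as close to zero in $C^\infty$ as we wish. Apply the field $H=K/\tau$ on $[0,\tau]$.

For fixed $K$, the function $e^{-Ht/\kappa}V$ solves a semilinear heat equation whose coefficients are bounded independently of $\tau$. By Duhamel's formula, $V(\tau)\to V^0$ in $C^2(\overline D)$ as $\tau\to0$. Near the axis, where the reflected data are smooth, the convergence holds in $C^\infty$. For small $\tau$, the state at time $\tau$ therefore satisfies the assumptions of Theorem~\ref{thm:main}.
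\end{proof}

\end{document}
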